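# Partitions into an independent set and a forest with small components: the sharp threshold for every girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $(I,F_k)$-colouring partitions the vertices of a graph into an independent set and a set inducing a forest whose components have at most $k$ vertices. Cranston and Yancey found the sharp bound on maximum average degree that guarantees such a colouring. We strengthen their theorem to a one-parameter family of inequalities that account for odd cycles. This determines the sharp bound for every $k\ge2$ and every girth. We also construct a planar graph of girth 10 with no $(I,F_2)$-colouring, which settles the last open girth for this colouring of planar graphs.

## 1. Introduction

Graphs are finite and simple. We write $e(S)$ for the number of edges inside $S$, $e(R,S)$ for the number of edges between disjoint sets $R$ and $S$, and $\operatorname{mad}(G)=\max_{S\ne\emptyset}2e(S)/|S|$.

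Fix $k\ge 2$. An *$(I,F_k)$-colouring* of $G$ is a partition $V(G)=I\cup F$ in which $I$ is independent and every component of $G[F]$ is a tree with at most $k$ vertices. A graph is *critical* if it has no such colouring but all its proper induced subgraphs do. Throughout,
$$\varepsilon=\begin{cases}1&\text{if $k$ is even,}\\ 2&\text{if $k$ is odd.}\end{cases}$$

### Previous results

Cranston and Yancey [3] proved that every critical graph satisfies
$$(3\kappa-1)|V|-2\kappa|E|\le-2,\qquad\text{where }\kappa=k-\varepsilon/3. \tag{CY}$$
They state this for precoloured graphs and observe that the two forms are equivalent. It follows that $\operatorname{mad}(G)\le 3-\frac3{3k-\varepsilon}$ guarantees a colouring, and examples built from triangles show that this is sharp. The case $k=2$ is due to Borodin and Kostochka [1]. Weaker bounds appear in [2] and [10]. The recent general partition theorem of Grzesik, Kopfová, Kucheriya, Li and Prorok [6] gives the smaller bound $3-\frac2{k+1}$ for this problem.

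For graphs without short cycles, the only sharp result I know of concerns $k=2$. Kim, Kostochka and Zhu [7] proved that a triangle-free graph has an $(I,F_2)$-colouring if $9e(S)<11|S|+5$ for all $S$. They showed that the resulting threshold $22/9$ is sharp for girth 4 and 5, and that the threshold is at most $5/2$ for every girth [8].

Their theorem implies that planar graphs of girth at least 11 are $(I,F_2)$-colourable. Some planar graphs of girth 9 are not [5]. The case of girth 10, asked for instance by Montassier and Ochem [9], has to my knowledge remained open.

### New results

**Theorem 1.** *Let $k\ge2$, let $0\le\eta\le\varepsilon/3$, and put $\kappa=k-\eta$. Every critical graph $G=(V,E)$ contains a possibly empty family $\mathcal C$ of vertex-disjoint odd cycles such that*
$$(3\kappa-1)|V|-2\kappa|E|\ \le\ -2+\sum_{C\in\mathcal C}\bigl(\varepsilon-\eta|C|\bigr).$$

There is no girth hypothesis here. At $\eta=\varepsilon/3$ no term of the sum is positive, and we recover (CY). For $k=2$ and $\eta=1/5$ we recover the inequality of [7]. At $\eta=0$ we obtain
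$$2k|E|\ge(3k-1)|V|+2-\varepsilon\nu,$$
where $\nu$ is the maximum number of vertex-disjoint odd cycles. The intermediate values give the exact threshold for every girth.

**Theorem 2.** *Let $k\ge2$, let $L\ge3$ be odd, and put*
$$f(k,L)=3-\frac{L}{Lk-\varepsilon}.$$

*(a) Every graph with no odd cycle shorter than $L$ and with $\operatorname{mad}(G)\le f(k,L)$ has an $(I,F_k)$-colouring.*

*(b) For every $\delta>0$, some graph of girth $L$ with $\operatorname{mad}(G)<f(k,L)+\delta$ has no $(I,F_k)$-colouring, even if $G[F]$ is allowed to contain cycles.*

Thus the threshold for girth at least $g\ge3$ is $f(k,L)$, where $L$ is the least odd integer with $L\ge g$. It increases strictly with $L$ and tends to $3-1/k$. The previously known cases were $L=3$ and $(k,L)=(2,5)$.

**Theorem 3.** *There is a planar graph of girth 10 with no $(I,F_2)$-colouring.*

Together with [3] and [7], this shows that the least $k$ that works for all planar graphs of girth at least $g$ is 3 for $g\in\{9,10\}$ and 2 for $g\ge11$. Montassier and Ochem [9] proved that $(I,F_2)$-colourability of planar graphs of girth at least $g$ either always holds or is NP-complete. It is therefore NP-complete for $g=10$.

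**Methods and credit.** We use the potential method. The vertex weights, the gap lemma and the reductions of vertices of degree two are modelled on [3]. A modified weight function gives a strict gap lemma, which removes all precoloured vertices from a minimal counterexample in one step. For even $k$ we finish with a global argument. It builds on an idea of Nadara and Smulewicz [10]: distribute edges to their ends, cancel directed cycles, and colour greedily. The proof of Theorem 1 uses no external result.

## 2. A weighted statement

A graph has only finitely many families of cycles, so the case $\eta=0$ of Theorem 1 follows by letting $\eta\to0$. From now on $\eta>0$. Put
$$\alpha=\frac{\kappa-1}{2},\qquad \lambda=\alpha+1,\qquad h=\lfloor k/2\rfloor .$$
Then
$$\kappa=\alpha+\lambda,\qquad \kappa+\lambda=3\alpha+2,\qquad 0<\alpha<h<\lambda<\kappa .$$

An *instance* is a graph $G=(V,E)$ with positive integer weights $s(v)$ and a set $M\subseteq V$ of *marked* vertices. A *colouring* of an instance is a partition $V=I\cup F$ such that $I$ is independent, $M\subseteq F$, and every component of $G[F]$ is a tree of total weight at most $k$.

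For $x\ge1$ define
$$c(x)=\min\bigl\{x,\ \max\{\lambda+1,\,x-\eta\},\ \kappa+1\bigr\}.$$
This function is nondecreasing. It equals $x$ for $x\le\lambda+1$, and it equals its maximum $\kappa+1$ exactly when $x\ge k+1$. For $x,y\ge1$ and $t\ge0$ we have
$$c(x+t)-c(x)\le t, \tag{1}$$
$$c(x+t)-c(x)\le\max\{\lambda,\ t-\eta\}, \tag{2}$$
$$c(x+y)\le c(x)+c(y). \tag{3}$$
Inequality (1) holds because $c$ is continuous and piecewise linear with slopes 0 and 1. In (2), if $x\ge\lambda+1$ then the left side is at most $\kappa-\lambda=\alpha$. Otherwise use $c(x)=x\ge1$ and $c(x+t)\le\max\{\lambda+1,x+t-\eta\}$. Inequality (3) follows from (1) if $x$ or $y$ is at most $\lambda+1$. Otherwise its right side is at least $2\lambda+2>\kappa+1$.

For $S\subseteq V$ let
$$\tau(S)=\frac12\max_{\mathcal C}\sum_{C\in\mathcal C}(\varepsilon-\eta|C|),$$
where $\mathcal C$ ranges over all families of vertex-disjoint odd cycles in $G[S]$. The empty family shows that $\tau(S)\ge0$. The *potential* of $S$ is
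$$\rho(S)=\sum_{v\in S}\bigl(\kappa-c(s(v))\bigr)+\lambda|S\setminus M|-\kappa e(S)-\tau(S).$$
An unmarked vertex $v$ has potential $3\alpha+2-c(s(v))$. Marking it lowers this by $\lambda$, and adding $t$ to its weight lowers it by at most $t$. We write $\rho'$ for the potential in a modified instance.

For disjoint sets $R,S$ we have $\tau(R\cup S)\ge\tau(R)+\tau(S)$, and hence
$$\rho(R\cup S)\le\rho(R)+\rho(S)-\kappa e(R,S). \tag{4}$$

**Theorem 4.** *An instance with $\rho(S)>-1$ for every $S\subseteq V$ has a colouring.*

We prove this in Sections 3–5. First we derive Theorems 1 and 2(a) from it.

Given a colouring of $G[R]$, define the *residual instance* on $V\setminus R$ as follows. For each edge $uv$ with $u\in R$ and $v\notin R$, mark $v$ if $u\in I$, and add $k$ to $s(v)$ if $u\in F$. Any colouring of the residual instance gives these edges ends of different colours, so it completes a colouring of $G$. By (2), each of the operations costs at most $\kappa$ in potential. Hence (4) gives
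$$\rho'(S)\ge\rho(S)-\kappa e(R,S)\ge\rho(R\cup S)-\rho(R)\qquad(S\subseteq V\setminus R). \tag{5}$$

*Proof of Theorem 1.* Give every vertex of the critical graph $G$ weight 1, and let $M=\emptyset$. Each vertex then has potential $(3\kappa-1)/2$. Let $R$ minimise $\rho$. By Theorem 4, $\rho(R)\le-1$. If $R\ne V$, colour $G[R]$. By (5) and Theorem 4 the residual instance is colourable, a contradiction. So $\rho(V)\le-1$, which is the required inequality. ∎

*Proof of Theorem 2(a).* A graph with no colouring has a critical induced subgraph. Apply Theorem 1 to it with $\eta=\varepsilon/L$. No term of the sum is positive, so the subgraph has average degree greater than $3-1/\kappa=f(k,L)$. ∎

## 3. A minimal counterexample

Let $G$ be a counterexample to Theorem 4 with the fewest vertices. Then $G$ is connected, and all its proper induced subinstances are colourable.

Suppose every vertex is marked. Then
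$$-1<\rho(V)\le\kappa(|V|-|E|)-\sum_v c(s(v)).$$
The sum is at least 1, so $G$ is a tree. By (3), $c\bigl(\sum_v s(v)\bigr)<\kappa+1$, so the total weight is at most $k$ and $F=V$ is a colouring. Hence some vertex is unmarked. A single unmarked vertex can be put in $I$, so $|V|\ge2$.

**Lemma 5 (gap lemma).** *Every nonempty proper subset $R$ of $V$ has $\rho(R)>\alpha$.*

*Proof.* Choose a nonempty proper subset $R$ of minimum potential $r$, and suppose $r\le\alpha$. Put $t=\lceil r\rceil$. Since $r>-1$, we have $0\le t\le h$. Choose an edge $uv$ with $u\in R$ and $v\notin R$.

Add $t$ to the weight of $u$. Every nonempty subset of $R$ still has potential at least $r-t>-1$. So $G[R]$ has a colouring with this increased weight.

Form the residual instance, with one change: if $u\in F$, the edge $uv$ adds only $k-t$ to $s(v)$. By (2), whatever the colour of $u$, the operation for $uv$ costs at most
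$$\max\{\lambda,\kappa-t\}\le\min\{\kappa,\kappa-r\}.$$
Thus (5) still holds, and it gives $\rho'(S)\ge0$ for $S\subsetneq V\setminus R$. For $S=V\setminus R$, the bound $\kappa-r$ on the cost of $uv$ gives $\rho'(S)\ge\rho(V)>-1$. By minimality, this instance has a colouring.

Combine the two colourings. The only edge between the parts that can be monochromatic is $uv$, with both ends in $F$. It then joins a tree of original weight at most $k-t$ to a tree of original weight at most $t$. So $G$ is colourable, a contradiction. ∎

Applying Lemma 5 to a single vertex gives $c(s(v))<\kappa+1$, so $s(v)\le k$ for every $v$. Every unmarked vertex therefore has degree at least 2. Indeed, an unmarked leaf could be coloured last, opposite to its neighbour.

**Lemma 6.** *No vertex is marked. Every vertex $v$ satisfies $c(s(v))=s(v)$ and*
$$(d(v)-3)\alpha+s(v)<2. \tag{6}$$

*Proof.* Let $v$ be unmarked. Delete $v$ and mark its neighbours. A colouring of this instance would extend by putting $v$ in $I$. So some $S\subseteq V\setminus\{v\}$ has $\rho'(S)\le-1$.

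Suppose $S$ contains $j$ neighbours of $v$, of which $i$ were already marked. Then $\rho'(S)=\rho(S)-\lambda(j-i)$. Since $\alpha-\lambda=-1$, Lemma 5 forces $j\ge2$. By (4),
$$\rho'(S)\ge\rho(S\cup\{v\})+(j-3)\alpha+c(s(v))-2+\lambda i .$$
If $S\cup\{v\}\ne V$, the right side exceeds $\alpha-\alpha+1-2=-1$. Hence $S\cup\{v\}=V$ and $j=d(v)$. As $\rho(V)>-1$, we obtain
$$(d(v)-3)\alpha+c(s(v))+\lambda i<2 .$$
If $i\ge1$, the left side is at least $-\alpha+1+\lambda=2$. So no unmarked vertex has a marked neighbour, and $M=\emptyset$ by connectivity. The same inequality gives $c(s(v))<\alpha+2=\lambda+1$, so $c(s(v))=s(v)$. ∎

In particular, every vertex of degree at least 3 has weight 1.

We often colour a vertex of degree 2 by the *standard rule*: put it in $I$ if both its neighbours are in $F$, and in $F$ otherwise. A vertex put in $F$ by this rule has at most one neighbour in $F$.

**Lemma 7.** *Every vertex of degree 2 has weight $h$ or $h+1$.*

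*Proof.* Let $v$ have degree 2 and weight $s$. By (6), $s<\alpha+2$, so $s\le h+1$. Suppose $s\le h-1$, so that $s<\alpha$. Delete $v$ and add $s$ to the weight of each of its neighbours.

A nonempty set containing at most one of these neighbours has $\rho'>\alpha-s>0$. For a set $S$ containing both, (4) gives
$$\rho'(S)\ge\rho(S\cup\{v\})+2\kappa-(3\alpha+2-s)-2s=\rho(S\cup\{v\})+\alpha-s>-1 .$$
So the smaller instance is colourable. Colour $v$ by the standard rule. The added weights leave room for $v$, so this colours $G$, a contradiction. ∎

Call a vertex of degree 2 *light* if it has weight $h$, and *heavy* if it has weight $h+1$.

**Lemma 8.** *No two light vertices are adjacent. If $k$ is odd, no light vertex is adjacent to a heavy vertex.*

*Proof.* Otherwise a light vertex $x$ has a neighbour $y$ of degree 2 with $s(x)+s(y)\le k$. Let $x'$ and $y'$ be their other neighbours, possibly equal. Delete $x$ and $y$, and add $h$ to $s(x')$. All nonempty sets have $\rho'>\alpha-h>-1$, so this instance is colourable.

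Colour $y$ opposite to $y'$, and then colour $x$ by the standard rule. If $x$ joins the $F$-component of $x'$, the added weight leaves room for it. Any other $F$-component meeting $\{x,y\}$ lies inside $\{x,y\}$. This colours $G$, a contradiction. ∎

Give each vertex the *charge* $\operatorname{ch}(v)=\kappa(d(v)-3)+2s(v)-1$. Explicitly,
$$\operatorname{ch}(v)=\begin{cases}\eta-\varepsilon& v\text{ light},\\ \eta-\varepsilon+2& v\text{ heavy},\\ 1+\kappa(d(v)-3)& d(v)\ge3.\end{cases}$$
The definition of $\rho$ gives
$$\sum_{v}\operatorname{ch}(v)+2\tau(V)=-2\rho(V)<2. \tag{7}$$
Let $N$ be the set of vertices that are not light. By Lemma 8, $N$ is nonempty and contains both neighbours of each light vertex.

## 4. Proof of Theorem 4 for odd $k$

Here $k=2h+1$ and $\varepsilon=2$.

**Lemma 9.** *A vertex of degree 3 has at most one light neighbour.*

*Proof.* Suppose $v$ has neighbours $x,y,w$, with $x$ and $y$ light. Let $x'$ and $y'$ be the other neighbours of $x$ and $y$. By Lemma 8 they lie outside $W=\{v,x,y\}$. Delete $W$, add $h$ to $s(x')$, and add $h$ to $s(y')$. If $x'=y'$, this adds $2h$ to that vertex.

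A nonempty set that omits $x'$ or $y'$ has $\rho'>\alpha-h>-1$. Now let $S$ contain both. We have
$$\rho(W)=(3\alpha+1)+2(3\alpha+2-h)-2\kappa=2\kappa+\lambda-2h,$$
so (4) gives
$$\rho'(S)\ge\rho(S\cup W)-\lambda+\kappa\,(e(S,W)-2).$$
If $w\notin S$, then $S\cup W\ne V$, and the right side exceeds $\alpha-\lambda=-1$. If $w\in S$, it equals $\rho(S\cup W)+\alpha>-1$. So the smaller instance is colourable.

Colour $v$ opposite to $w$, and colour $x,y$ by the standard rule. If $v\in I$, the added weights leave room for $x$ and $y$. If $v\in F$, its component lies in $W$, which has weight $2h+1=k$. This colours $G$, a contradiction. ∎

Since $\alpha=h-\eta/2\ge h-1/3$, inequality (6) permits $d(v)\ge4$ only when $k=3$ and $d(v)=4$. Such a vertex has charge $4-\eta$.

Let every light vertex take $1-\eta/2$ from each neighbour. Light vertices end with charge 0. By Lemmas 8 and 9, the other vertices are as follows.

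| Vertex | Degree in $G[N]$ | Final charge |
|---|---|---|
| heavy | 2 | $\eta$ |
| degree 3, one light neighbour | 2 | $\eta/2$ |
| degree 4, four light neighbours | 0 | $\eta$ |
| degree 3, no light neighbour | 3 | $1$ |
| degree 4, three light neighbours | 1 | $1+\eta/2$ |
| degree 4, at most two light neighbours | at least 2 | at least $2$ |

By (7), the last row does not occur, and at most one vertex belongs to the fourth or fifth row. Such a vertex would be the only vertex of odd degree in $G[N]$, so there is none. Hence every component of $G[N]$ is a cycle or an isolated vertex.

At most one of these cycles is odd. Indeed, each odd one contributes at least
$$\eta|C|/2+\max\{0,\,2-\eta|C|\}\ge1$$
to the left side of (7).

Suppose none is odd. Colour the cycles alternately, put the isolated vertices in $I$, and colour the light vertices by the standard rule. Every $F$-component is a tree of weight at most $h+1\le k$, a contradiction.

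So there is exactly one odd cycle $C$ in $G[N]$. Each vertex $u$ of $C$ with $d(u)=3$ has one light neighbour. Let $u^*$ be the other neighbour of that light vertex.

Suppose the vertices $u^*$ are distinct and all isolated in $G[N]$. This includes the case where $C$ has no vertex of degree 3. Then the total charge is at least $\eta|C|$. Since $2\tau(V)\ge2-\eta|C|$, this contradicts (7). So one of the following holds:

1. Some $u^*$ lies on a cycle of $G[N]$. In this case put $w=u^*$.
2. There are distinct $u,w\in V(C)$ such that $u^*=w^*$ is isolated in $G[N]$.

Put $u$ in $F$. Colour the path $C-u$ and the even cycles alternately, so that $w\in F$. Put the isolated vertices of $G[N]$ in $I$, except that in case 2 put $u^*$ in $F$. Colour the light vertices by the standard rule.

The light neighbour of $u$ is in $I$, and exactly one neighbour of $u$ on $C$ is in $F$. So the component of $u$ has weight at most $1+(h+1)\le k$. In case 2, two neighbours of $u^*$ are in $I$, so its component has weight at most $1+2h=k$. All other components have weight at most $h+1$, and every component is a tree. This colours $G$, a contradiction. ∎

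## 5. Proof of Theorem 4 for even $k$

Here $k=2h$ and $\varepsilon=1$.

### Incidences and tokens

Regard each light vertex as a *link* joining its two neighbours in $N$. In this section, *edge* means an edge of $G[N]$. Give each heavy vertex a *tag*. The *incidences* of a vertex $v\in N$ are its edges, its links, and its tag if it has one. A heavy vertex has three incidences, and any other vertex $v\in N$ has $d(v)$.

Let $n=|N|$, let $\ell$ and $m$ be the numbers of light and heavy vertices, and let $q=\sum_{d(v)\ge3}(d(v)-3)$. Counting incidences gives
$$2e(N)+2\ell+m=3n+q.$$
Put $D=n-\ell+q$. Then (7) becomes
$$D+\eta(\ell+m)+(\kappa-1)q+2\tau(V)<2. \tag{8}$$
In particular, $D\le1$.

Let $I\subseteq N$ be independent, and let $v\in N\setminus I$. An incidence is *bad at $v$* if it is

- an edge whose other end is not in $I$,
- a link whose other end is in $I$, or
- a tag.

Call $v$ *safe* if at most one incidence is bad at $v$.

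Put $N\setminus I$ in $F$ and colour the light vertices by the standard rule. The bad edges and links at $v$ then correspond exactly to the $F$-neighbours of $v$. If every vertex of $N\setminus I$ is safe, each $F$-component is a single vertex or a pair of adjacent vertices, of weight at most $h+1\le k$. We would then have a colouring of $G$.

Place two *tokens* on each edge, and one on each link and each tag. There are $2e(N)+\ell+m=2n+D$ tokens. A *distribution* gives each token to an incident vertex of $N$. A vertex is *overloaded* if it holds more than two tokens, and its *overload* is the excess over two. An edge is *split* if its two tokens go to different ends.

Choose a distribution with minimum total overload and, subject to this, with the fewest unsplit edges. Direct each link and each unsplit edge towards the end that holds its tokens. We call these *arcs*.

No directed cycle contains an edge. Otherwise we could move one token backwards along each arc of the cycle. This would preserve the number of tokens at every vertex and reduce the number of unsplit edges.

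Call $S\subseteq N$ *closed* if no arc goes from $N\setminus S$ to $S$.

**Lemma 10.** *Let $S$ be closed and contain every overloaded vertex. Let $I_0\subseteq S$ be independent. Then there is an independent set $I\subseteq N$ with $I\cap S=I_0$ such that:*

*(i) no arc whose head is outside $S$ is bad at its tail;*

*(ii) every vertex of $N\setminus(S\cup I)$ is safe.*

*Proof.* Order the strong components of the digraph on $N\setminus S$ so that arcs between components go forwards. Start with $I=I_0$ and process the components in this order.

From a component with more than one vertex, add nothing to $I$. For a component $\{v\}$, add $v$ to $I$ unless $v$ has an edge to a vertex already in $I$, or $v$ is the head of a link whose tail is not in $I$. The resulting set is independent.

For (i), let $u\to v$ be an arc with $v\notin S$ and $u\notin I$. If it is a link, then $v\notin I$ by construction, so the link is not bad at $u$.

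If it is an edge, then $v$ holds both its tokens and no others. This edge is thus the only arc entering $v$. It lies on no directed cycle, so $\{v\}$ is a strong component. Every other edge at $v$ is an arc leaving $v$, so its other end lies outside $S$ and is processed later. Hence $v\in I$, and the edge is not bad at $u$.

For (ii), let $v\notin S\cup I$. By (i), no arc leaving $v$ is bad at $v$. So $v$ holds a token of each incidence that is bad at $v$. Since $v$ holds at most two tokens, it suffices to find one token at $v$ whose incidence is not bad.

If $v$ lies on a directed cycle, take the token of the link entering $v$ on that cycle. Otherwise take a token of the link or edge that prevented $v$ from joining $I$. Such an edge is not an arc leaving $v$, because its other end was decided earlier. So $v$ does hold one of its tokens. ∎

### There is exactly one extra token

Let $S$ be the smallest set that contains all overloaded vertices and has this property: if $v\in S$ holds a token of an edge or link $vw$, then $w\in S$.

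Every vertex of $S$ holds at least two tokens. Otherwise, moving tokens along a path from an overloaded vertex would reduce the total overload. Also, every edge or link between $S$ and $N\setminus S$ is an arc leaving $S$.

Suppose $S\ne N$. Let $G_S$ be the subgraph of $G$ induced by $S$ and the light vertices with both neighbours in $S$. By minimality, $G_S$ has a colouring. Extend it to $N$ by Lemma 10, and colour the remaining light vertices by the standard rule. By (i), no $F$-vertex of $G_S$ has an $F$-neighbour outside $G_S$. By (ii), all the other $F$-components are trees of weight at most $k$. This colours $G$, a contradiction.

Hence $S=N$. So some vertex is overloaded, and every vertex holds at least two tokens. Since $D\le1$, we have $D=1$. One vertex $z$ holds three tokens, and all others hold two.

If $q\ge1$, then $\ell=n+q-1\ge1$, and the left side of (8) is at least $1+\eta+(\kappa-1)=k\ge2$. Therefore
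$$q=0,\qquad \ell=n-1,$$
and every vertex of $N$ has exactly three incidences.

### Finding a short odd cycle

Let $T$ be the set of vertices with a directed path to $z$, including $z$ itself. It is closed.

No unsplit edge has its head in $T$. To see this, suppose $u\to v$ is such an edge, and take a directed path from $v$ to $z$. The path avoids $u$, since no directed cycle contains an edge. Move one token backwards along every arc of this path and along $u\to v$. This moves the overload from $z$ to $u$ and reduces the number of unsplit edges, a contradiction.

So each vertex of $T$ holds at most one token from each of its three incidences. Consequently no arc leaves $z$, and exactly one arc leaves each other vertex of $T$. That arc must lead to a vertex of $T$. It follows that the links meeting $T$ form a tree with vertex set $T$, and that every edge meeting $T$ is split.

Let $B$ be the set of vertices of $N\setminus T$ with at least two edges to $T$. Each holds two tokens from these edges and no others. Hence $B$ is independent and $T\cup B$ is closed.

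Start with $I_0=B$. As long as possible, add to $I_0$ a vertex of $T\setminus I_0$ that has no edge to $I_0$ and at most one link to $T\setminus I_0$. At the end, $I_0$ is independent, and $T_0=T\setminus I_0$ is empty or spans a subtree of the tree of links.

Extend $I_0$ by Lemma 10, using the closed set $T\cup B$. Since $G$ has no colouring, some $v\in T_0$ is unsafe. So at most one of the three incidences of $v$ is not bad.

If $|T_0|\ge2$, then $v$ has either two links to $T_0$, or one link to $T_0$ and an edge to $I_0$. In both cases $v$ is safe. Hence $T_0=\{v\}$, and $v$ has exactly one edge to $I_0$, say $uv$.

A vertex of $B$ would have two neighbours in $T_0$, so $B=\emptyset$. Thus $u\in T$. Since $T\setminus\{v\}$ is independent, $uv$ is the only edge inside $T$. Together with the path of links from $u$ to $v$, it forms an odd cycle $C$ of $G$ with
$$|C|\le2|T|-1.$$

Of the $3|T|$ incidences at vertices of $T$, exactly $2(|T|-1)$ come from links and two come from $uv$. The remaining $|T|$ are tags or edges to $N\setminus T$. These edges have distinct ends in $N\setminus T$, because $B=\emptyset$. Hence $|T|\le m+n-|T|$, and
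$$\ell+m=n-1+m\ge2|T|-1\ge|C|.$$
The left side of (8) is therefore at least $1+\eta|C|+(1-\eta|C|)=2$. This contradiction completes the proof of Theorem 4. ∎

## 6. Sharpness: proof of Theorem 2(b)

Let $\eta=\varepsilon/L$, with $\kappa,\alpha,\lambda,h$ as before. In this section a *colouring* is a partition into an independent set $I$ and a set $F$ whose components have at most $k$ vertices. Cycles in $F$ are allowed. The block below generalises the triangle gadget of [3].

### The gadget

If $k$ is odd, let $s_1=\dots=s_L=h+1$. If $k$ is even, let $s_i=h+1$ for odd $i$ and $s_i=h$ for even $i$. In both cases, with indices modulo $L$,
$$s_i+s_{i+1}\ge k+1>2\lambda,\qquad \sum_{i=1}^L(\lambda-s_i)=-1. \tag{9}$$

A *block* is a cycle $v_1\cdots v_L$ with $s_i-1$ pendant paths $v_ixyt$ of length 3 at each $v_i$. These paths are its *legs*, and their ends $t$ are its *terminals*. A *reduced block* is obtained by removing one leg at $v_1$, and $v_1$ is its *root*. A block has at least two terminals, and a reduced block has at least one.

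Let $Q_0$ be a block. Obtain $Q_{j+1}$ from $Q_j$ by identifying each terminal with the root of a new reduced block. The terminals of $Q_{j+1}$ are those of the new reduced blocks. Every cycle of $Q_j$ has length $L$. The number $n_j$ of nonterminal vertices of $Q_j$ tends to infinity.

**Lemma 11.** *No colouring of $Q_j$ puts all neighbours of terminals in $I$.*

*Proof.* If $y\in I$ on a leg $v_ixyt$, then $x\in F$. Also, every odd cycle has an edge with both ends in $F$. In $Q_0$, such an edge $v_iv_{i+1}$ would lie in an $F$-component with at least $s_i+s_{i+1}>k$ vertices.

Now consider one of the new reduced blocks of $Q_{j+1}$. The same count shows that such an edge must contain the root, and that the root lies in an $F$-component with $k$ vertices inside this reduced block. So the neighbour of the root in $Q_j$ is in $I$. The lemma follows by induction. ∎

For a set $S$ of nonterminal vertices, let $e^+(S)$ count the edges inside $S$ and the edges from $S$ to terminals. Put
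$$\sigma(S)=\tfrac{3\kappa-1}{2}|S|-\kappa e^+(S).$$

**Lemma 12.** *In $Q_j$, every set $S$ of nonterminal vertices satisfies $\sigma(S)\ge-|S|/n_j$.*

*Proof.* First consider a single block. The vertices $x,y$ and the three edges of a leg $v_ixyt$ contribute $-1$ to $\sigma(S)$ if $v_i,x,y\in S$. Otherwise they contribute at least 0.

Suppose $S$ contains the whole cycle. By (9), $\sigma(S)=-1$ if $S$ contains all nonterminal vertices, and $\sigma(S)\ge0$ if it does not.

Suppose $S$ does not contain the whole cycle. Each maximal path $P$ of the cycle inside $S$ contributes, together with its legs, at least
$$\kappa+\sum_{v_i\in P}(\lambda-s_i)=\kappa-1-\sum_{v_i\notin P}(\lambda-s_i)\ge\kappa-1-\alpha>0 .$$
For the inequality, pair consecutive terms of the last sum using (9). At most one term is left over, and it is at most $\lambda-1=\alpha$.

Call a block or reduced block *full* if all its nonterminal vertices are in $S$. We have shown that a block has $\sigma=-1$ if it is full, and $\sigma\ge0$ otherwise. Restoring the missing leg shows that a reduced block always has $\sigma\ge0$. It also shows that $\sigma\ge1$ if the root is in $S$ and the reduced block is not full.

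In $Q_j$, the value $\sigma(S)$ is at least the sum of the values in the constituent blocks. So $\sigma(S)\ge-1$, which proves the lemma when $|S|=n_j$.

Let $|S|<n_j$. If $Q_0$ is not full, then $\sigma(S)\ge0$. Otherwise some reduced block is not full while its parent is full. If its root is in $S$, this reduced block contributes at least 1. If not, the parent's value counts an edge that $e^+(S)$ does not, which gains $\kappa>1$. In both cases $\sigma(S)\ge0$. ∎

### Closing the construction

Choose $j$ with $2/(\kappa n_j)<\delta$, and let $r\ge2$ be the number of terminals of $Q_j$.

Erdős and Hajnal [4] proved that there are $r$-uniform hypergraphs of arbitrarily large girth and chromatic number. A hypergraph of chromatic number $\chi$ has a subhypergraph of minimum degree at least $\chi-1$. So for some $n$ there is an $r$-uniform hypergraph with $n$ vertices and at least $2^{r+3}kn$ hyperedges whose incidence graph has girth at least $L$.

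Replace each vertex of this hypergraph by two adjacent vertices, called *hubs*. For each hyperedge, choose one hub from each of its $r$ pairs, uniformly and independently. Identify the chosen hubs with the terminals of a new copy of $Q_j$.

A *transversal* is a set containing one hub from each pair. For a fixed transversal $Z$, the number of copies whose terminals all lie in $Z$ is binomial with mean at least $8kn$. By the Chernoff bound, it is at most $4kn$ with probability at most $e^{-kn}<2^{-n}$. So we can make the choices in such a way that every transversal contains all the terminals of more than $4kn$ copies. Call the resulting graph $G$.

*Girth.* Contracting each pair of hubs and the nonterminal part of each copy gives the incidence graph. A cycle of $G$ that uses an edge at a terminal of some copy becomes a nonempty closed trail there, so it has length at least $L$. All other cycles have length $L$.

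*Density.* Let $W\subseteq V(G)$. The edges between hubs form a matching. Applying Lemma 12 to the nonterminal vertices of $W$ in each copy gives
$$2e(W)\le\Bigl(3-\frac1\kappa+\frac{2}{\kappa n_j}\Bigr)|W|.$$
Hence $\operatorname{mad}(G)<f(k,L)+\delta$.

*No colouring.* In any colouring, $F$ contains a transversal $Z$. Each hub of $Z$ has at most $k-1$ neighbours in $F$. So in some copy with all terminals in $Z$, all neighbours of terminals are in $I$. This contradicts Lemma 11. ∎

## 7. Planar graphs: proof of Theorem 3

In this section $k=2$, so each vertex of $F$ has at most one neighbour in $F$. We force vertices to be saturated and use parallel copies of a gadget, as in the constructions of [9]. The main task is to push two saturated vertices on a common face far apart.

We consider graphs $H$ with two distinguished vertices, the *poles*. A colouring is *special* if both poles are in $F$ and all their neighbours are in $I$. A vertex is *saturated* in $H$ if it is a pole, or if in every special colouring it lies in $F$ and has a neighbour in $F$.

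If $z$ is saturated in $H$, then it is saturated in every supergraph $H'$. Moreover, every special colouring of $H'$ puts all neighbours of $z$ outside $H$ in $I$.

Let $(a_1,\dots,a_r)$ be a cyclic sequence of positive integers with sum $P\ge10$. Call it *realisable* if there is a graph $H$ of girth at least 10, drawn without crossings in a closed disc, with the following properties.

- Distinct saturated vertices $z_1,\dots,z_r$, the *listed* vertices, lie on the boundary of the disc in this order.
- For all $i,j$ we have $d_H(z_i,z_j)\ge d^\circ(z_i,z_j)$. Here $d^\circ$ is distance on a circle of circumference $P$ on which the arc from $z_i$ to $z_{i+1}$ has length $a_i$.
- The poles are joined by a path of length 5 whose inner vertices are unlisted and have degree 2.

A path of length 5 realises $(5,5)$. By unlisting a vertex, we may always merge two consecutive entries into their sum.

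**Lemma 13.** *Each of the following replacements of consecutive entries preserves realisability:*

- *(A) $5\to2,1,2$;*
- *(B) $4,3\to5,2$;*
- *(C) $2,2,3,2\to5,5$, provided $P\le13$.*

*Proof.* Name the listed vertices of the segment being replaced $w_i$, where $i$ is the position along the segment. Call them the *feet*. Outside the disc, attach a graph $K$ that meets $H$ only in the feet. The colours stated below hold in every special colouring of $H\cup K$.

**(A)** The feet are $w_0,w_5$. Let $K$ be a path $w_0u_1u_2u_3u_4w_5$. Then $u_1,u_4\in I$, so $u_2,u_3\in F$. Both are saturated, and we list them at positions 2 and 3.

**(B)** The feet are $w_0,w_4,w_7$. Join a new vertex $v$ to each of $w_0$ and $w_4$ by a path of length 3, and to $w_7$ by a path $vu_1u_2u_3w_7$. The neighbours of $v$ on the first two paths are in $F$, so $v\in I$. Also $u_3\in I$. Hence $u_1,u_2\in F$. List $u_2$ at position 5, and unlist $w_4$.

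**(C)** The feet are $w_0,w_2,w_4,w_7,w_9$. Take a new cycle $c_0c_1\cdots c_{10}$ of length 11. Join the feet, in order, to $c_2,c_4,c_6,c_7,c_9$ by paths of length 3. Each of these five cycle vertices has a neighbour in $F$ on its path.

Some edge of the odd cycle has both ends in $F$, and it cannot contain any of these five vertices. The only remaining edges are $c_{10}c_0$ and $c_0c_1$. So $c_0$ is saturated. List it between $w_0$ and $w_9$, and unlist the other three feet.

In each case $K$ can be drawn along the segment, with the newly listed vertices on the outer side. The disc can then be enlarged so that the listed vertices appear on its boundary in the required order. It remains to check girth and distances.

*Girth.* We claim that two feet whose positions differ by $j$ satisfy
$$d_K\ge\max\{j,\,10-j\}. \tag{10}$$
In (A), $j=5$ and $d_K=5$. In (B), the pairs $(j,d_K)$ are $(4,6)$, $(3,7)$ and $(7,7)$. In (C), any two feet have $d_K\ge7$, which covers $3\le j\le7$. The remaining pairs have $(j,d_K)=(2,8)$ or $(9,10)$. This proves (10).

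A cycle inside $K$ has length 11. Any other new cycle contains a path of $K$ between two feet. Each such path has length at least 5, so a cycle containing two of them has length at least 10. If it contains only one, the rest of the cycle is a path in $H$ of length at least $\min\{j,P-j\}\ge\min\{j,10-j\}$. By (10), the cycle again has length at least 10.

*Distances in (A) and (B).* The circumference is unchanged. Among the feet and the newly listed vertices, distance in $K$ is at least the difference of positions. Split any path between listed vertices into subpaths in $H$ and in $K$. The triangle inequality for $d^\circ$ gives the required bound.

*Distances in (C).* By (10) and the same splitting argument, the old distance bounds remain true in $H\cup K$. The retained listed vertices lie on an arc of length $P-9\le4$. So their mutual circular distances do not change when the circumference grows to $P+1$.

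A path from $c_0$ to a retained listed vertex first meets $H$ at a foot. If this foot is $w_0$ or $w_9$, the path has already used at least 5 edges, and the triangle inequality applies. Otherwise it has already used at least $7\ge(P+1)/2$ edges, which is also enough. ∎

By (A) and merging, we may also replace $5$ by $2,3$ or by $3,2$. In the following derivation, unlabelled arrows use only (A) and merging, and each equality is a cyclic rotation.
$$
\begin{aligned}
(5,5)&\to(2,3,2,1,2)=(\underline{2,2,3,2},1)\xrightarrow{\rm C}(5,5,1),\\
(5,5,1)&\to(3,2,2,4)=(\underline{4,3},2,2)\xrightarrow{\rm B}(5,2,2,2),\\
(5,2,2,2)&\to(3,2,2,2,2)=(\underline{2,2,3,2},2)\xrightarrow{\rm C}(5,5,2),\\
(5,5,2)&\to(2,3,2,1,2,2)=(\underline{2,2,3,2},1,2)\xrightarrow{\rm C}(5,5,1,2),\\
(5,5,1,2)&\to(2,3,2,4,2)=(\underline{2,2,3,2},4)\xrightarrow{\rm C}(5,5,4),\\
(5,5,4)&\to(5,2,3,4)\to(7,7).
\end{aligned}
$$
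Move (C) is used with $P=10,11,12,13$, as permitted.

Take a realisation of $(7,7)$, and join its two listed vertices by a new path of length 3 outside the disc. The resulting graph $J$ is planar and has girth at least 10. It has no special colouring, since the two adjacent inner vertices of the new path would both be in $I$.

The original path of length 5 shows that the poles of $J$ lie on a common face. Together with the girth bound, it also shows that they are at distance exactly 5.

Now take vertices $x,y,z$ and the edge $yz$. Attach three copies of $J$ with poles $x,y$, and three with poles $x,z$. This graph is planar. A cycle not contained in one copy crosses at least two copies from pole to pole, so the girth is 10.

Every colouring of this graph has $x\in I$. Suppose instead that $x\in F$. One of $y,z$ is in $F$, say $y$. Each of $x$ and $y$ has at most one neighbour in $F$. So the colouring is special on one of the three copies with poles $x,y$, which is impossible.

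Finally, take two disjoint copies of this graph and join the two copies of $x$ by an edge. The result is planar, has girth 10, and has no $(I,F_2)$-colouring. ∎

**Remark.** Cranston and Yancey showed that $k=4$ suffices for planar graphs of girth 8, and $k=6$ for girth 7. We do not decide whether these values are optimal. Theorem 2(b) shows that they cannot be lowered using only the girth and the bound $\operatorname{mad}(G)<2g/(g-2)$, since $f(3,9)<8/3$ and $f(5,7)<14/5$.
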